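\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\Nloc}{N_{\mathrm{loc}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Components of rectangular pseudospectra]{The maximal number of components of a rectangular pseudospectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an $n\times n$ matrix, let $B$ be a matrix with $n$ rows, and let $\sigma(z)$ be the smallest singular value of $[A-zI\ \ B]$. The minimum of $\sigma$ is the distance from $(A,B)$ to uncontrollability, and the sublevel sets of $\sigma$ are rectangular pseudospectra. Burke, Lewis and Overton showed that these sets have at most $2n^2-n+1$ components. We prove that the true maximum is $(7/8+o(1))n^2$, and that quadratic growth already occurs when $B$ is a single column. We also prove that the maximal number of strict local minimizers of $\sigma$ has order $n^3$. The count of components is reduced to a problem on real algebraic curves on the sphere. The restrictions then come from the inequalities of Harnack and Comessatti, and the constructions from patchworking.
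\end{abstract}

\maketitle

\section{Introduction}

For $A\in\C^{n\times n}$ and $B\in\C^{n\times m}$, denote by $\sigma(z)$ the smallest of the $n$ singular values of $[A-zI\ \ B]$, so that
\begin{equation}\label{eq:sigma}
\sigma(z)^2=\lmin\big((A-zI)(A-zI)^*+BB^*\big).\tag{$\star$}
\end{equation}
The control system $\dot\xi=A\xi+Bu$ is controllable exactly when $\sigma$ has no zero in $\C$. By a theorem of Eising \cite{Ei}, the global minimum of $\sigma$ is the distance from $(A,B)$ to the set of uncontrollable pairs. The function $\sigma$ is not convex, and one would like to know how many separate basins a minimization algorithm may have to deal with. This can be measured by counting local minimizers, or by counting the connected components of the compact sets
$$\Lambda_\varepsilon(A,B)=\{z\in\C\ |\ \sigma(z)\le\varepsilon\},$$
which are called \emph{rectangular pseudospectra} \cite{WT,BLO}.

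If $B=0$, then $\Lambda_\varepsilon$ is the usual pseudospectrum of $A$. The maximum principle shows that each of its components contains an eigenvalue, so there are at most $n$ of them (see \cite{TE}). This argument is not available when $B\neq0$. Burke, Lewis and Overton \cite{BLO} proved that the number of components is at most $2n^2-n+1$. To our knowledge, it has remained open whether this quadratic bound has the right order, and the order of the number of local minimizers has not been determined either.

We answer both questions. Let $N(n)$ be the maximal number of components of $\Lambda_\varepsilon(A,B)$ over all $A$, $B$, $m$ and $\varepsilon$, and let $\Nloc(n)$ be the maximal number of strict local minimizers of $\sigma$.

\begin{theorem}\label{th:comp}
We have
$$\lim_{n\to\infty}\frac{N(n)}{n^2}=\frac78 .$$
Moreover, for every $n$, with $k=\lceil n/2\rceil$,
$$N(n)\le\min\Big\{(n-1)^2+1,\ \frac{7k^2-6k+4}{2}\Big\}.$$
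\end{theorem}

The first values are $N(n)=1,2,5,10$ for $n=1,2,3,4$ (Example \ref{ex:small}). The matrices $B$ used for the lower bound have $n$ columns. However, one column is enough to pass from linear to quadratic growth.

\begin{theorem}\label{th:single}
For every $n\ge4$ there are $A\in\C^{n\times n}$, $B\in\C^{n\times1}$ and $\varepsilon>0$ such that $\Lambda_\varepsilon(A,B)$ has at least $\lfloor n/2\rfloor(\lfloor n/2\rfloor-1)$ components.
\end{theorem}

Each component contains a local minimizer of $\sigma$. It turns out that there can be many more local minimizers than any single sublevel set detects.

\begin{theorem}\label{th:loc}
For every $n$ we have
$$2\lfloor n/9\rfloor^3\le \Nloc(n)\le\frac{n^3+1}{2}.$$
\end{theorem}

We do not determine the best constant in Theorem \ref{th:loc}, nor the exact value of $N(n)$ for $n\geq5$.

The boundary of $\Lambda_\varepsilon(A,B)$ lies on a real curve of bidegree $(n,n)$ in $(z,\bar z)$. Our starting point, proved in Section \ref{sec:pre}, is that nothing is lost by remembering only this: $N(n)$ \emph{equals} the maximal number of regions on which a real-valued polynomial of that bidegree can be negative. This is the analogue for the sphere of Ragsdale's problem on the number of even ovals of a plane curve. In Section \ref{sec:upper} we bound this number as one classically does in the plane, by combining Harnack's inequality with Comessatti's inequality for a double cover.

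The planar problem was solved asymptotically by Brugall\'e \cite{Br}, using real dessins d'enfant and Viro's patchworking \cite{Vi}. The lower bound in Theorem \ref{th:comp} rests on his theorem. In Section \ref{sec:lower} we glue two of his curves and move the result to the sphere, and we prove Theorem \ref{th:single} by a separate explicit construction. In Section \ref{sec:loc} we construct a matrix depending on one real variable whose smallest eigenvalue has quadratically many local minima. A perturbation of rank one then repeats these minima along linearly many parallel lines, which gives the lower bound in Theorem \ref{th:loc}.

\section{Technical preamble}\label{sec:pre}

Throughout, $z=x+iy$. Let $g$ be a continuous real function on $\R$ or $\R^2=\C$. A \textbf{well of $g$ at level $\gamma$} is a bounded open set $U$ such that $g>\gamma$ on $\partial U$ and $g<\gamma$ at some point of $U$. We use the following facts without further mention.
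\begin{itemize}
\item A well at level $\gamma$ contains a local minimizer of $g$ and a component of $\{g\le\gamma\}$.
\item Finitely many wells remain wells, at the same levels, after a perturbation of $g$ which is small enough on their closures.
\item A strict local minimizer has arbitrarily small neighborhoods which are wells.
\end{itemize}

A \textbf{standard pencil} of size $n$ is a matrix function
$$H(z)=|z|^2I+L(x,y),$$
where $L$ is an affine map from $\R^2$ to the Hermitian $n\times n$ matrices. The matrix in \eqref{eq:sigma} is a standard pencil, and the converse holds up to an additive constant.

\begin{lemma}\label{lem:standard}
For every standard pencil $H$ of size $n$, there are $A,B\in\C^{n\times n}$ and $\kappa>0$ such that $\sigma(z)^2=\lmin H(z)+\kappa$ for all $z$.
\end{lemma}

\begin{proof}
Write $L=C-2xH_1-2yH_2$ and set $A=H_1+iH_2$. Then $H(z)=(A-zI)(A-zI)^*+C-AA^*$. Take $\kappa$ large and $B=(C-AA^*+\kappa I)^{1/2}$.
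\end{proof}

We call a standard pencil \textbf{generic} if the eigenvalues of $H(z)$ are simple for every $z\in\C$, and the smooth function $\lmin H$ has only non-degenerate critical points.

\begin{lemma}\label{lem:generic}
Generic pencils are dense among standard pencils.
\end{lemma}

\begin{proof}
The Hermitian matrices with a repeated eigenvalue form a semialgebraic set $\Sigma$ of real codimension at least $3$. Hence $\bigcup_{z\in\C}(\Sigma-H(z))$ has empty interior. So we can add to $H$ an arbitrarily small constant matrix which makes all the eigenvalues simple for every $z$. Adding $(ax+by)I$ preserves this property and adds $ax+by$ to $\lmin H$. By Sard's theorem, the critical points are non-degenerate for almost all $(a,b)$.
\end{proof}

Linear constraints will be imposed by means of the following version of Finsler's lemma.

\begin{lemma}\label{lem:finsler}
Let $Q_z$ and $S_z$ be Hermitian forms depending continuously on a point $z$ of a compact set $Z\subset\C$, with $S_z\ge0$. Assume that $Q_z(v)>0$ whenever $v\neq0$ and $S_z(v)=0$. Then for $K$ large enough, $Q_z+KS_z$ is positive definite for all $z\in Z$.
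\end{lemma}

\begin{proof}
Otherwise there are $K_j\to\infty$, points $z_j\to z$ and unit vectors $v_j\to v$ with $Q_{z_j}(v_j)+K_jS_{z_j}(v_j)\le0$. This forces $S_z(v)=0$ and $Q_z(v)\le0$.
\end{proof}

Let $\HH_n$ be the real vector space of the functions
$$p(z)=\sum_{0\le i,j\le n}h_{ij}\bar z^{\,i}z^j,\qquad h_{ji}=\overline{h_{ij}} .$$
Thus $p(z)=h(1,z,\ldots,z^n)$ for a Hermitian form $h$ on $\C^{n+1}$. Let $R(n)$ be the maximal number of pairwise disjoint wells at level $0$ of an element of $\HH_n$.

\begin{proposition}\label{prop:reduction}
We have $N(n)=R(n)$ for every $n\geq 1$.
\end{proposition}

\begin{proof}
Suppose that $\Lambda_\varepsilon(A,B)$ has $c$ components, and let $H$ be the pencil in \eqref{eq:sigma}. The components have pairwise disjoint bounded open neighborhoods $U_1,\ldots,U_c$ whose boundaries avoid $\Lambda_\varepsilon(A,B)$. These are wells of $\lmin H$ at a common level $\gamma$ slightly larger than $\varepsilon^2$. By Lemma \ref{lem:generic}, we may assume that $H$ is generic.

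The function $p=\det(H-\gamma I)$ belongs to $\HH_n$ and is positive on each $\partial U_i$. The non-empty open set $U_i\cap\{\lmin H<\gamma\}$ has a boundary point in $U_i$. At this point the smallest eigenvalue equals $\gamma$, and all the others are larger than $\gamma$. So at some nearby point exactly one eigenvalue is smaller than $\gamma$, and $p$ is negative there. Hence each $U_i$ is a well of $p$ at level $0$, and $N(n)\le R(n)$.

Conversely, let $p\in\HH_n$ have disjoint wells $U_1,\ldots,U_c$ at level $0$. Slightly to the right of a rightmost point of $\bigcup\overline{U_i}$, there is a point $z_0\notin\bigcup\overline{U_i}$ with $p(z_0)>0$. Replace $p$ by $|z|^{2n}p(z_0+1/z)\in\HH_n$, and the wells by their preimages under $z\mapsto z_0+1/z$. We then have $h_{nn}>0$. For $v=(v_0,\ldots,v_{n-1})\in\C^n$, put
$$Q_z(v)=h(v_0,\ldots,v_{n-1},zv_{n-1}),\qquad S_z(v)=\sum_{j=1}^{n-1}|v_j-zv_{j-1}|^2 .$$
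The form $S_z$ vanishes exactly on the multiples of $(1,z,\ldots,z^{n-1})$, and $Q_z$ takes the value $p(z)$ at this vector. By Lemma \ref{lem:finsler}, for large $K$ the form $Q_z+KS_z$ is positive definite on $\bigcup\partial U_i$. It has a negative eigenvalue wherever $p(z)<0$.

The matrix of this form is $|z|^2E$ plus an affine function of $(x,y)$, where $E=\operatorname{diag}(K,\ldots,K,h_{nn})$ is positive definite. Multiplying on both sides by $E^{-1/2}$ does not change the signature, and gives a standard pencil $H$. Each $U_i$ is a well of $\lmin H$ at level $0$. Lemma \ref{lem:standard}, with $\varepsilon=\sqrt\kappa$, now gives $N(n)\ge c$.
\end{proof}

\begin{remark}
The same congruence shows that $N(n)$ does not change if $[A-zI\ \ B]$ is replaced by any pencil $P_0-zP_1$ with $n$ rows in which $P_1$ has rank $n$.
\end{remark}

\section{Proof of the upper bounds}\label{sec:upper}

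\begin{proof}[Proof of the inequality in Theorem \ref{th:comp}]
An element of $\HH_n$ defines a curve $\sum h_{ij}w^iz^j=0$ of bidegree $(n,n)$ in $\C P^1\times\C P^1$. This curve is invariant under the real structure $(z,w)\mapsto(\bar w,\bar z)$, whose real part is the Riemann sphere.

Take $p\in\HH_n$ with a finite non-empty family of disjoint wells at level $0$. After a small perturbation in $\HH_n$, the curve is non-singular, of genus $(n-1)^2$. Let $\ell$ be the number of its real ovals. The function $p/(1+|z|^2)^n$ extends smoothly to the sphere. Let $P$ be the region where it is non-positive, and let $c$ be the number of components of $P$. There are at most $c$ wells in our family.

Each component of $P$ is a planar surface with non-empty boundary, and each oval lies in the boundary of exactly one component. Together with Harnack's inequality, this gives
\begin{equation}\label{eq:harnack}
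c\le\ell\le(n-1)^2+1\qquad\text{and}\qquad\chi(P)=2c-\ell .
\end{equation}
By Proposition \ref{prop:reduction}, the first bound follows.

For the second bound we may assume $n=2k$, since $\HH_n\subset\HH_{2k}$. Let $X$ be the double cover of $\C P^1\times\C P^1$ given by $u^2=-p$, where $u$ takes values in $\mathcal O(k,k)$. It is a non-singular real surface whose real part is the double of $P$. The usual formulas for double covers give
$$b_1(X)=0,\qquad h^{2,0}(X)=h^0\big(\mathcal O(k-2,k-2)\big)=(k-1)^2,\qquad \chi(X)=8-\big(2-2(2k-1)^2\big).$$
Therefore $h^{1,1}(X)=\chi(X)-2-2h^{2,0}(X)=6k^2-4k+4$. Comessatti's inequality states that $\chi(\R X)\le h^{1,1}(X)$ for a non-singular real projective surface (see \cite{DK}). As $\chi(\R X)=2\chi(P)$, we get $\chi(P)\le3k^2-2k+2$. By \eqref{eq:harnack},
$$2c=\chi(P)+\ell\le(3k^2-2k+2)+(4k^2-4k+2)=7k^2-6k+4 .$$
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:loc}]
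Any finite set of strict local minimizers of $\sigma$ gives the same number of disjoint wells. By Lemma \ref{lem:generic}, it is therefore enough to bound the number of local minimizers of $\varphi=\lmin H$ for a generic pencil $H=|z|^2I+L$.

The polynomial $G(x,y,w)=\det(L(x,y)+wI)$ has degree $n$. It vanishes on the graph $w=|z|^2-\varphi(z)$, and $G_w\neq0$ on this graph because the eigenvalue is simple. By implicit differentiation, on the graph we have
$$G_w\varphi_x=G_x+2xG_w,\qquad G_w\varphi_y=G_y+2yG_w .$$
So each critical point of $\varphi$, being non-degenerate, gives a non-degenerate solution of
$$G=G_x+2xG_w=G_y+2yG_w=0 .$$
These three equations have degree at most $n$. By B\'ezout's theorem, $\varphi$ has at most $n^3$ critical points. Since $\nabla\varphi=2(x,y)+O(1)$, the Poincar\'e--Hopf theorem on a large disc shows that the number of local extrema exceeds the number of saddles by one. Hence there are at most $(n^3+1)/2$ local minimizers.
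\end{proof}

\section{Construction of pseudospectra with many components}\label{sec:lower}

An oval of a non-singular curve of even degree in $\R P^2$ is \emph{even} if it lies inside an even number of other ovals.

\begin{theorem}[Brugall\'e \cite{Br}]\label{th:brugalle}
There is a sequence of non-singular real algebraic curves in $\R P^2$, of degrees $2k\to\infty$, with $(7/4+o(1))k^2$ even ovals.
\end{theorem}

\begin{lemma}\label{lem:plane}
As $n\to\infty$, there are real polynomials $f(x,y)$ of degree at most $n$ with $(7/16-o(1))n^2$ disjoint wells at level $0$ whose closures lie in $\R_{>0}^2$.
\end{lemma}

\begin{proof}
Fix $\eta>0$, and take a curve of large degree $d=2k$ from Theorem \ref{th:brugalle}. Choose its equation $f_0$ to be positive outside all the ovals. Then each even oval is the outer boundary of its own component of $\{f_0\le0\}$. A generic line meets at most $k$ ovals, and we take such a line as the line at infinity. At least $(7/16-\eta)d^2$ of the components are then compact subsets of $\R^2$, and small neighborhoods of them are disjoint wells at level $0$.

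After an affine change of coordinates, the closures of these wells lie in $(-1,1)^2$. Let $T$ be the Chebyshev polynomial of degree $\nu=\lfloor n/d\rfloor$. It maps each of $\nu$ disjoint open intervals homeomorphically onto $(-1,1)$. So $f_0(T(x),T(y))$ has degree at most $n$ and at least $(7/16-\eta)d^2\nu^2$ disjoint wells at level $0$. A translation moves them into the positive quadrant. Since $d\nu/n\to1$ and $\eta$ is arbitrary, the lemma follows.
\end{proof}

A polynomial of degree $n$ in $(x,y)$ already belongs to $\HH_n$, but such polynomials account for only about half of the dimension of $\HH_n$. The next proposition recovers the factor $2$. It combines a patchwork of two triangles with the degeneration of the sphere to a quadratic cone, which is a known way of constructing curves on the sphere (see for instance \cite{Ma}).

\begin{proposition}\label{prop:double}
If a real polynomial $f$ of degree at most $n$ has $c$ disjoint wells at level $0$ with closures in $\R^2_{>0}$, then $R(n)\ge2c$.
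\end{proposition}

\begin{proof}
Write $f=\sum_{i+j\le n}c_{ij}x^iy^j$. The map $(x,y)\mapsto(1/x,y/x^2)$ is an involution of $\R_{>0}^2$. Hence
$$g(x,y)=x^{2n}f(1/x,y/x^2)=\sum_{i+j\le n}c_{ij}x^{2n-i-2j}y^j$$
also has $c$ disjoint wells at level $0$ with closures in $\R^2_{>0}$. The terms with $i+j=n$ are the same in $f$ and in $g$. For $t>0$, consider the Viro polynomial
$$F_t(x,y)=f(x,y)+\sum_{i+j<n}c_{ij}\,t^{\,n-i-j}x^{2n-i-2j}y^j .$$
As $t\to0$, we have $F_t\to f$ and $t^nF_t(x/t,y/t)\to g$ uniformly on compact sets. So for small $t$, the wells of $f$, together with the wells of $g$ dilated by $1/t$, form $2c$ disjoint wells of $F_t$ at level $0$. Fix such a $t$.

Every monomial of $F_t$ has the form $x^{2a+b}y^j$ with $b\in\{0,1\}$ and $2a+b+2j\le2n$. This implies $a+b+j\le n$. For $\delta>0$, replace each such monomial by
$$|z|^{2a}(\Re z)^b(\delta^{-1}\Im z)^j\in\HH_n ,$$
and call the result $p_\delta$. At the point $z=x+i\delta y$, this function takes the value $(x^2+\delta^2y^2)^ax^by^j$. Thus $p_\delta(x+i\delta y)\to F_t(x,y)$ uniformly on compact sets as $\delta\to0$. For small $\delta$, the function $p_\delta\in\HH_n$ therefore has $2c$ disjoint wells at level $0$.
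\end{proof}

Lemma \ref{lem:plane} and Propositions \ref{prop:double} and \ref{prop:reduction} give $N(n)\ge(7/8-o(1))n^2$. Together with Section \ref{sec:upper}, this proves Theorem \ref{th:comp}.

We turn to the case of a single column.

\begin{lemma}\label{lem:companion}
Let $n\ge4$, and let $p,q\in\C[z]$ satisfy $\deg q<\deg p=n$. If $|p|^2+|q|^2$ has $c$ disjoint wells at a common level, then some $\Lambda_\varepsilon(A,B)$ with $A\in\C^{n\times n}$ and $B\in\C^{n\times1}$ has at least $c$ components.
\end{lemma}

\begin{proof}
Dividing $p$ and $q$ by a constant, we may write $p=z^n+\sum_{j<n}p_jz^j$ and $q=\sum_{j<n}q_jz^j$. Let $\gamma>0$ be the common level. Let $T$ be the companion matrix given by $(Tv)_j=v_{j+1}$ for $j\le n-2$ and $(Tv)_{n-1}=-\sum p_jv_j$. Let $b$ be the row $(q_0,\ldots,q_{n-1})$, and let $D=\operatorname{diag}(t^2,t,\ldots,t,1)$ with $t>1$. Define $A$ and $B$ to be the transposes of $DTD^{-1}$ and $bD^{-1}$. Then
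$$\sigma(z)^2=\min_{v\ne0}\frac{\|D(T-zI)v\|^2+|bv|^2}{\|Dv\|^2}.$$
We show that for large $t$, the given wells are wells of $\sigma^2$ at level $\gamma t^{-4}$. Consider the form
$$\Phi_z(v)=\|D(T-zI)v\|^2+|bv|^2-\gamma t^{-4}\|Dv\|^2 .$$
At $v=(1,z,\ldots,z^{n-1})$ it is at most $|p(z)|^2+|q(z)|^2-\gamma$, which is negative somewhere in each well. On the other hand,
$$\Phi_z(v)\ge Q_z(v)+t^2S_z(v)-\gamma t^{-2}\|v\|^2,$$
where $S_z(v)=\sum_{j=1}^{n-1}|v_j-zv_{j-1}|^2$ and $Q_z(v)=|(Tv-zv)_{n-1}|^2+|bv|^2-\gamma|v_0|^2$. If $S_z(v)=0$, then $Q_z(v)=(|p(z)|^2+|q(z)|^2-\gamma)|v_0|^2$. By Lemma \ref{lem:finsler} and compactness, there are $K,\beta>0$ such that $Q_z(v)+KS_z(v)\ge\beta\|v\|^2$ on the boundaries of the wells. So $\Phi_z$ is positive definite there for large $t$.
\end{proof}

The use of the lines $\Im z^k=0$ in the next proof follows Wilmshurst's construction of harmonic polynomials with many zeros \cite{Wi}.

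\begin{proof}[Proof of Theorem \ref{th:single}]
Let $k=\lfloor n/2\rfloor$. The set $\{\Im z^k=0\}$ consists of the $k$ lines $e^{i\pi l/k}\R$, $0\le l<k$. For $\rho>0$ put $g(z)=e^{i}\sum_{j=0}^{2k}\rho^{j^2}z^j$. Along the $l$-th line,
$$\Re g(se^{i\pi l/k})=\sum_{j=0}^{2k}a_j\rho^{j^2}s^j,\qquad a_j=\cos(1+\pi jl/k)\neq0 .$$
For $1\le j\le 2k$, substitute $s=\rho^{1-2j}u$ and multiply by $\rho^{j(j-1)}$. As $\rho\to0$, the result tends to the binomial $a_{j-1}u^{j-1}+a_ju^j$, which has a simple non-zero real root. So for small $\rho$, the function $\Re g$ has $2k$ simple zeros on each line. It is then negative on at least $k-1$ of the bounded intervals between consecutive zeros on each line. The closures of these intervals avoid the origin, since $\Re g(0)=\cos1>0$.

Choose disjoint bounded open neighborhoods of $k(k-1)$ such closed intervals, so small that $\Re g>0$ wherever their boundaries meet the lines. By compactness, for small $\delta>0$ they are wells at level $0$ of
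$$2(\Im z^k)^2+\delta\Re g=|z^k|^2+\Re h,\qquad\text{where } h=\delta g-z^{2k}.$$
Put $p=1+\tau^2h$ and $q=\sqrt2\,\tau z^k$ with $\tau>0$. Then
$$\frac{|p|^2+|q|^2-1}{2\tau^2}=|z^k|^2+\Re h+\frac{\tau^2}2|h|^2 .$$
So for small $\tau$, the same sets are wells of $|p|^2+|q|^2$ at level $1$. If $\deg p<n$, we add to $p$ a very small multiple of $z^n$. Lemma \ref{lem:companion} concludes the proof.
\end{proof}

\begin{example}\label{ex:small}
Consider the following polynomials on the sphere $X^2+Y^2+Z^2=1$:
$$X^2+Y^2,\qquad X^2+Y^2-\Re(X+iY)^3,\qquad X^2Y^2+Y^2Z^2+Z^2X^2-\sqrt3\,XYZ .$$
They have degrees $n=2,3,4$, they are non-negative on the sphere, and they have $2$, $5$ and $10$ zeros respectively. For the last one, apply the inequality $(a+b+c)^2\ge3(ab+bc+ca)$ to $X^2Y^2$, $Y^2Z^2$, $Z^2X^2$. Its zeros are the six points on the coordinate axes and the four points with $X^2=Y^2=Z^2$ and $XYZ>0$.

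Project stereographically from a point which is not a zero, and multiply by $(1+|z|^2)^n$. This gives an element of $\HH_n$. After subtracting a small positive constant, it has a well at level $0$ around each of the former zeros. With the bound $(n-1)^2+1$, we obtain $N(2)=2$, $N(3)=5$ and $N(4)=10$. Clearly $N(1)=1$.
\end{example}

\section{Construction of pairs with many local minimizers}\label{sec:loc}

We use the following theorem, which is closely related to that of Helton and Vinnikov \cite{HV}.

\begin{theorem}[Hanselka \cite{Ha}]\label{th:hanselka}
Let $F\in\R[x][s]$ be monic in $s$, and suppose that $F(x,\cdot)$ has only real roots for every $x\in\R$. Then $F$ is the characteristic polynomial of a symmetric matrix with entries in $\R[x]$.
\end{theorem}

The next construction proceeds by successive small perturbations, in the manner of Harnack and Hilbert.

\begin{proposition}\label{prop:line}
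For every $k\ge2$, there is a real symmetric $k\times k$ matrix $M(x)$ whose entries are polynomials of degree at most $2$, whose eigenvalues are simple for all $x\in\R$, and such that $k(k-1)/2$ disjoint open intervals are wells of $\lmin M$.
\end{proposition}

\begin{proof}
For $1\le j\le k$, choose $2j-1$ distinct points $x_{j,i}$ in the interval $I_j=(k-j,k-j+1)$, and put
$$b_j(x)=-\big(x+k-j+\tfrac12\big)\prod_{i=1}^{2j-1}(x-x_{j,i}).$$
Set also $b_0=1$. The polynomial $b_j$ has degree $2j$. For $j\ge1$, it is positive when $|x|\le k-j$ and negative when $|x|\ge k-j+1$. Consequently,
\begin{equation}\label{eq:signs}
|x|\in I_j\quad\Longrightarrow\quad b_i(x)>0\ \text{ for } i<j,\qquad b_i(x)<0\ \text{ for } i>j .
\end{equation}
Define $F_0=1$ and $F_j=sF_{j-1}+\delta_jb_j(x)$, where $\delta_0=\delta_1=1$ and the positive numbers $\delta_2,\ldots,\delta_k$ are chosen in turn, each one small enough.

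\smallskip
\emph{Step 1: $F_j(x,\cdot)$ has $j$ distinct real roots for every $x$.} To work on a compact set, regard $b_j$ as a binary form of degree $2j$, evaluated on the unit circle. This multiplies the roots in $s$ by a positive factor and does not change the signs of the $b_j$. No $b_j$ vanishes at the points corresponding to $x=\infty$.

The assertion holds for $j=1$. Assume it for $j$, and fix a point $x_*$ of the circle. If $b_j(x_*)\neq0$, then $sF_j(x_*,s)$ has $j+1$ simple real roots. So does $F_{j+1}(x,\cdot)$, for $x$ near $x_*$ and $\delta_{j+1}$ small.

If $b_j(x_*)=0$, then
$$sF_j(x_*,s)=\delta_{j-1}b_{j-1}(x_*)s^2+O(s^3),$$
and this polynomial has $j-1$ simple non-zero real roots, which persist under perturbation. By \eqref{eq:signs}, $b_{j-1}(x_*)>0>b_{j+1}(x_*)$. Fix a small $s_0>0$. For $x$ near $x_*$ and all small $\delta_{j+1}>0$, we have $F_{j+1}(x,\pm s_0)>0>F_{j+1}(x,0)$. This gives the two remaining roots. By compactness of the circle, every small enough $\delta_{j+1}>0$ works for all $x$.

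\smallskip
\emph{Step 2: the largest root oscillates.} Return to $x\in\R$, and let $r_j(x)$ be the largest root of $F_j(x,\cdot)$. In $I_j$, choose points
$$u_{j,0}<v_{j,1}<u_{j,1}<\cdots<v_{j,j-1}<u_{j,j-1}$$
such that $b_j>0$ at each $u_{j,i}$ and $b_j<0$ at each $v_{j,i}$. By \eqref{eq:signs}, all coefficients of $F_j(u_{j,i},\cdot)$ are positive, so $r_j(u_{j,i})<0$. Since $F_j(v_{j,i},0)<0$, we have $r_j(v_{j,i})>0$. Hence the inequalities
\begin{equation}\label{eq:osc}
r_l(v_{j,i})>\max\{0,\ r_l(u_{j,i-1}),\ r_l(u_{j,i})\},\qquad 1\le i\le j-1,
\end{equation}
hold for $l=j$. As $\delta_{l+1}\to0$, we have $r_{l+1}\to\max\{r_l,0\}$ pointwise. So if each $\delta_{l+1}$ is small enough, the finitely many inequalities \eqref{eq:osc} pass from $l$ to $l+1$, and they all hold for $l=k$. The intervals $(u_{j,i-1},u_{j,i})$ are then disjoint wells of $-r_k$. There are $\sum_{j=1}^k(j-1)=k(k-1)/2$ of them.

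\smallskip
\emph{Step 3: the matrix.} By Theorem \ref{th:hanselka}, $F_k=\det(sI+M(x))$ for a symmetric polynomial matrix $M$. Its eigenvalues are simple, and $\lmin M=-r_k$. The coefficient of $s^{k-j}$ in $F_k$ has degree $2j$, so the eigenvalues are $O(x^2)$ as $|x|\to\infty$. Since $M$ is symmetric, so are its entries. They therefore have degree at most $2$.
\end{proof}

\begin{proposition}\label{prop:valleys}
Let $k\ge2$, $q\ge1$ and $r=k+q-1$. There is a Hermitian $r\times r$ matrix function
\begin{equation}\label{eq:quadratic}
G(x,y)=x^2E_1+y^2E_2+L(x,y),
\end{equation}
with $L$ affine, such that $\lmin G$ has $qk(k-1)/2$ disjoint wells.
\end{proposition}

\begin{proof}
Take $M$ from Proposition \ref{prop:line}, and put $\mu=\lmin M$. This function is analytic and non-constant. On the closure of each of its $k(k-1)/2$ wells $J$, it therefore attains its minimum $\mu_J$ at finitely many points, all of them in $J$. Choose $e\in\R^k$ which is not orthogonal to the eigenvector of $\mu(x)$ at any of these points. Put
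$$\mu_e(x)=\min\{v^*M(x)v\ |\ \|v\|=1,\ e^*v=0\}.$$
Then $\mu_e\ge\mu$, with strict inequality at the points just considered. So $\mu_e>\mu_J$ on $\overline J$. We can thus choose $\gamma_J>\mu_J$ such that
$$\mu>\gamma_J\ \text{ on }\partial J\qquad\text{and}\qquad\mu_e>\gamma_J\ \text{ on }\overline J .$$

Let $\eta>0$. For $(v,w)\in\C^k\times\C^{q-1}$, set $w_0=e^*v$ and $w_q=0$, and define
$$S_z(v,w)=\sum_{i=1}^q|w_i-\eta(y-i)w_{i-1}|^2 .$$
This form vanishes exactly when
$$w_i=\eta^i(y-1)\cdots(y-i)\,e^*v\quad(1\le i<q)\qquad\text{and}\qquad(y-1)\cdots(y-q)\,e^*v=0 .$$
If $y\notin\{1,\ldots,q\}$, these conditions say that $e^*v=0$ and $w=0$. If $y\in\{1,\ldots,q\}$, then $v$ is arbitrary, $w$ is determined by $v$, and $\|w\|=O(\eta)\|v\|$.

Consider one of the rectangles $U=J\times(l-\frac12,l+\frac12)$ with $1\le l\le q$, and the form
$$Q_z(v,w)=v^*M(x)v-\gamma_J(\|v\|^2+\|w\|^2).$$
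We restrict it to the kernel of $S_z$. At a point of $\partial U$ with $y\ne l$, the restriction is positive definite because $\mu_e(x)>\gamma_J$. At the two points of $\partial U$ with $y=l$, it is positive definite for small $\eta$ because $\mu(x)>\gamma_J$. At a point $(x,l)\in U$ with $\mu(x)=\mu_J$, it takes a negative value for small $\eta$.

Fix an $\eta$ which is small enough for all the rectangles. Let $G$ be the matrix of the form $v^*M(x)v+KS_z(v,w)$, which has the shape \eqref{eq:quadratic}. By Lemma \ref{lem:finsler}, for large $K$ each rectangle $U$ is a well of $\lmin G$ at the corresponding level $\gamma_J$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:loc}]
Let $q=\lfloor n/9\rfloor$, which we may assume to be positive, and let $k=2q+1$. Proposition \ref{prop:valleys} gives a matrix $G$ of size $r=3q$ such that $\lmin G$ has $q^2(2q+1)\ge2q^3$ disjoint wells. After multiplying $G$ by a small positive number, we may assume $E_1\le I$ and $E_2\le I$. Put $P_i=(I-E_i)^{1/2}$, and consider the standard pencil of size $9q$
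$$H_t(z)=|z|^2I+\begin{pmatrix}L(x,y)&txP_1&tyP_2\\ txP_1&t^2I&0\\ tyP_2&0&t^2I\end{pmatrix}.$$
Fix $\gamma\in\R$, and let $z$ range over a compact set. For large $t$, the lower right $2r\times2r$ block of $H_t-\gamma I$ is positive definite. Its Schur complement is
$$(|z|^2-\gamma)I+L-\frac{t^2}{t^2+|z|^2-\gamma}\,\big(x^2P_1^2+y^2P_2^2\big),$$
which tends uniformly to $G-\gamma I$ as $t\to\infty$. So for large $t$, each of our wells of $\lmin G$ is a well of $\lmin H_t$ at the same level.

To reach size $n$, we append $n-9q$ diagonal entries $|z|^2+K'$. For large $K'$ this does not affect the wells. By Lemma \ref{lem:generic}, we may also assume that the resulting pencil is generic. Each well then contains a non-degenerate, hence strict, local minimizer of the smallest eigenvalue. Lemma \ref{lem:standard} gives a pair $(A,B)$ for which $\sigma$ has at least $2q^3$ strict local minimizers.
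\end{proof}

\end{document}
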